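\documentclass[prl,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Number and length of attractors in critical Kauffman models with
arbitrary connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
In the Kauffman model each of $N$ nodes is updated by a random Boolean
function of $K$ random inputs. The growth of the mean number and mean
length of attractors at the critical point has been determined only for
$K=1$. We prove that for every $K\geq 2$ both means lie between
$e^{0.009N/K}$ and $e^{7N/K}$ when $N$ is large. This fixes their
logarithms up to absolute constants and shows that the growth rate is
not universal. The same law holds in part of the frozen phase, and for
the attractor number also in part of the chaotic phase. We obtain the
lower bounds by embedding a long loop and a binary counter in the
network, and the upper bound from the entropy of the time series on an
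attractor.
\end{abstract}
\maketitle

Random Boolean networks were proposed by Kauffman as a caricature of
gene regulation \cite{kauffman}, and they have become a standard example
of a disordered dynamical system \cite{review}. A network has $N$ nodes,
each in the state 0 or 1. Every node has $K$ input slots, which we fill
independently and uniformly with nodes, allowing repetitions and
self-inputs. It also has a truth table whose $2^K$ rows carry
independent entries, equal to 1 with probability $p\leq 1/2$ and to 0
with probability $q=1-p$. Wiring and tables stay fixed and all nodes are
updated in parallel, so every trajectory ends on a cycle, called an
attractor. Flipping one node changes on average $r=2Kpq$ nodes in the
next step. The model is frozen for $r<1$, chaotic for $r>1$, and
\emph{critical} for $r=1$ \cite{derrida}. Early simulations of critical
$K=2$ networks suggested that the number and the length of attractors
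grow as $\sqrt N$ \cite{kauffman}. Both means are in fact
superpolynomial, as Lynch showed for the length \cite{lynch} and
Samuelsson and Troein for the number \cite{st03}. More is known about
critical $K=1$ networks, where every node copies or inverts its input
\cite{flyvbjerg}. Drossel, Mihaljev and Greil proved superpolynomial
growth of both means in that model and conjectured it for all critical
networks \cite{dmg}, and scaling arguments support the conjecture
\cite{mihaljev}. For $K=1$ the mean number of states on attractors grows
as $(2/\sqrt e)^N$ \cite{st05}. Fink and Sheldon proved the same for the
mean number of attractors and suggested exponential growth for $K=2$
\cite{fink}. Recently, Bavisetty \emph{et al.} determined the $K=1$ mean
number up to a power of $N$ and showed that the mean length is
$\exp(N^{1/3+o(1)})$ \cite{bavisetty}, like the mean period of a random
map \cite{schmutz}. For $K\geq2$ we know of no published result that
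establishes the order of growth of either mean.

In this letter we find the logarithms of both means, up to absolute
constants, for all $K\geq2$. Let $\nu$ be the number of attractors, $A$
the length of the attractor reached from a uniformly random initial
state, and $\Omega$ the total number of states on attractors, so that
$\nu\leq\Omega$ and $A\leq\Omega$. A bar denotes the average over
networks and initial states. (For $K=1$, giving equal weight to all
attractors of a network changes the mean length only by a bounded factor
\cite{bavisetty}.) We prove that for $r=1$, every $K\geq2$, and all
sufficiently large $N$,
\begin{equation}
\begin{gathered}
e^{0.009N/K}\leq\overline{\nu}\leq e^{7N/K},\\
e^{0.009N/K}\leq\overline{A}\leq e^{7N/K}.
\end{gathered}\label{main}
\end{equation}
Bounds of the same form, with positive constants that depend only on
$r$, hold for $\overline\nu$ whenever $1/2<r<r^*$ and for $\overline A$
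whenever $1/2<r\leq1$. Here $r^*=1.756\ldots$ is the larger root of
$\ln 2r=r-1/2$. For $r\leq1/6$, in contrast, we show that
$\overline\Omega=e^{o(N)}$. Throughout, $K$ and $p$ are fixed as
$N\to\infty$.

Both lower bounds use networks that contain a critical $K=1$ network of
extensive size. It is an old idea that the relevant part of a critical
network resembles the $K=1$ model \cite{bastolla98,mihaljev}. What we
need is the cost of making this part large. Split the nodes into an
active set $U$ and its complement $W$, and assign a \emph{background}
value $b_i\in\{0,1\}$ to each $i\in W$. If a node has $k$ slots in $U$,
then $2^k$ rows of its table agree with $b$ on the remaining slots. We
call these its \emph{regular} rows. They are the only rows consulted
while $W$ is in the state $b$. We impose two conditions.

(i) Every $i\in W$ has the entry $b_i$ in all its regular rows. Once $W$
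is in the state $b$, it then stays there.

(ii) Every $i\in U$ has exactly one slot in $U$, filled by a prescribed
node $\pi(i)$, and its two regular rows differ. In the background $b$,
node $i$ then copies or inverts $\pi(i)$, with equal probability.

Let $|U|/N$ tend to a fixed $u\in(0,1)$. We write $u$ also for the ratio
itself, since the difference affects only factors $e^{o(N)}$. At a given
node, (i) has probability $\alpha_{b_i}$ and (ii) has probability $w/N$,
where
\begin{equation}
\alpha_1=\langle p^{2^k}\rangle,\quad \alpha_0=\langle q^{2^k}\rangle,
\quad w=r(1-u)^{K-1},\label{weights}
\end{equation}
and $k$ is binomial with parameters $K$ and $u$. Different nodes are
independent. Summing over all backgrounds therefore gives a factor
$\alpha^{|W|}$, with $\alpha=\alpha_0+\alpha_1$.

We begin with the attractor number. Let $|U|=n=\lfloor uN\rfloor$, and
let the map $\pi:U\to U$ consist of one loop of $m=n/2+O(\sqrt n)$ nodes
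with trees attached. This is the loop size that dominates the mean for
$K=1$ \cite{fink,bavisetty}. There are $m\,n^{n-m-1}$ forests on $n$
nodes with $m$ given roots \cite{moon}, so the number of such maps is
\begin{equation}
M=\frac{n!}{(n-m)!}\,n^{n-m-1}=n^n\left(\frac2e\right)^{n/2}e^{o(N)}.
\end{equation}
In the background $b$, each of the $2^m$ loop states recurs after $2m$
steps, and at most two are fixed points. This gives at least
$(2^m-2)/2m$ attractors on which every node of $U$ varies in time. Such
an attractor determines $U$ and $b$, and the network then determines
$\pi$. No attractor is therefore counted twice in
\begin{equation}
\overline\nu\geq\binom Nn\alpha^{N-n}\left(\frac wN\right)^{\!n}
M\,\frac{2^m-2}{2m}=e^{N\Phi(u)+o(N)},\label{count}
\end{equation}
where Stirling's formula gives
\begin{equation}
\Phi(u)=(1-u)\ln\frac{\alpha}{1-u}+u\ln\frac{2w}{\sqrt e}\,.\label{Phi}
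\end{equation}

To estimate $\Phi$ uniformly in $K$, put $u=v/K$ with $v$ small. For
$j\geq2$ we have
$1-p^j-q^j=pq\sum_{i=0}^{j-2}(p^i+q^i)\leq jpq$, and the left side
vanishes for $j=1$. Hence
\begin{equation*}
1-\alpha\leq pq\left[(1+u)^K-(1-u)^K\right]\leq g\equiv\frac rK\sinh v.
\end{equation*}
For $v\leq1$ we also have $(K-1)\ln(1-u)\geq-v$. With $\ln z\geq1-1/z$,
Eq.~(\ref{Phi}) yields
\begin{equation}
K\Phi\geq\frac{1-u}{1-g}\,(v-r\sinh v)
+v\left(\ln2r-\tfrac12-v\right).\label{PhiK}
\end{equation}
For $r=1$ and $v=0.1$, the first term exceeds $-0.00017$ and the second
exceeds $0.00931$. Thus $K\Phi>0.0091$ for all $K\geq2$, which proves the
lower bound on $\overline\nu$ in (\ref{main}). For general $r$, the right
side of (\ref{PhiK}) is $v(\ln2r-r+1/2)+O(v^2)$, uniformly in $K$. If
$1/2<r<r^*$, a small enough $v$ makes it larger than a positive constant
that depends only on $r$.

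We now turn to the attractor length and prove that
\begin{equation}
\overline A\geq e^{N\Phi(u)-o(N)}\qquad\text{for } r\leq1.\label{length}
\end{equation}
Together with (\ref{PhiK}), this gives the remaining lower bounds. The
proof has two parts. We first convert the loop into a serial binary
counter, at a cost $e^{-o(N)}$. We then show that a random initial state
reaches the background with probability $e^{-o(N)}$.

The counter needs a clock. Consider nodes $o_0,\ldots,o_{\ell-2}$ with
the rules
\begin{align}
o_1(t+1)&=o_0(t),\nonumber\\
o_j(t+1)&=o_{j-1}(t)\vee o_0(t),\quad 2\leq j\leq\ell-2,\nonumber\\
o_0(t+1)&=\neg\left[o_{\ell-2}(t)\vee o_0(t)\right].\label{clock}
\end{align}
On any attractor, $o_j(t)$ is the disjunction of
$o_0(t-1),\ldots,o_0(t-j)$. So $o_0$ equals 1 exactly when its preceding
$\ell-1$ values are 0, that is, once in every $\ell$ steps. Choose an odd
$m_1$ such that $m=m_1(m_1+2)=n/2+O(\sqrt n)$. Take two clocks with the
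coprime periods $2m_1$ and $m_1+2$, and let a node $\xi$ compute the
conjunction of their outputs $o_0$. Then $\xi$ equals 1 once in every
$2m$ steps.

Label the loop $z_1,\ldots,z_m$, starting from its lowest-numbered node,
with $\pi(z_{j+1})=z_j$. Add two nodes $a$ and $c$, and change the rule
of $z_1$, by setting
\begin{align}
z_1(t+1)&=z_m(t)\oplus c(t),\nonumber\\
a(t+1)&=z_m(t)\wedge c(t),\nonumber\\
c(t+1)&=a(t)\vee\xi(t),\label{gates}
\end{align}
where $\oplus$ is addition modulo 2. Suppose that an even number of
$z_2,\ldots,z_m$ invert their input. With $y=z_m$ we then have
\begin{align}
y(t+m)&=y(t)\oplus c(t),\nonumber\\
c(t+2)&=[y(t)\wedge c(t)]\vee\xi(t+1).\label{rec}
\end{align}
Consider any attractor, and choose the origin of time so that $\xi(t)=1$
for $t\equiv-1\pmod{2m}$. For odd $t$ we have $c(t+2)\leq c(t)$, so by
periodicity $c$ is constant at odd times. If this constant were 1, then
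$y$ would be 1 at all odd times and, $m$ being odd, 0 at all even times.
Equation~(\ref{rec}) would give $c(2)=0$ and then $y(m+2)=0$, a
contradiction. Hence $c$ vanishes at odd times, and
$y(t+2m)=y(t)\oplus c(t)$ for even $t$. Now define
\begin{equation*}
Y_l=\sum_{j=0}^{m-1}2^j\,y(2ml+2j).
\end{equation*}
Since $c(2ml)=1$, the recursion for $c$ is the carry rule for adding 1
to $Y_l$. Thus $Y_{l+1}=Y_l+1$ modulo $2^m$, and every attractor of the
counter has length at least $2^m$.

The clocks and the nodes $\xi$, $a$, $c$ occupy a set $Q$ of
$O(\sqrt N)$ nodes, whose labels we fix in advance. We take
$U=U_0\cup Q$, where $U_0$ has $n$ nodes and carries the map $\pi$. We
call $z_1$ and the nodes of $Q$ \emph{special}. For each of them, we
replace (ii) by the requirement that its one or two stated inputs fill
its first slots, that its other slots lie in $W$, and that its regular
rows give the stated function. This has probability at least
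$(1-u)^Kp^4/N^2$, independently of $b$. All special nodes together
therefore cost a factor $e^{-O(\sqrt N\ln N)}$. This is the step that
needs $K\geq2$.

For given $U$ and $\pi$, restrict the pairs of background and network to
those that satisfy our conditions, and normalize their weights. We call
this the \emph{planted} ensemble. In it the $b_i$ are independent and
take the value $\beta$ with probability $\alpha_\beta/\alpha$. Given $b$,
the nodes are independent, every slot that is not prescribed is filled
uniformly from $U$ or from $W$, and the irregular rows still have
independent entries with bias $p$. Fix a time $T$. Let $\mathcal R$ be
the event that the number of inverters among $z_2,\ldots,z_m$ is even and
that the trajectory from a random initial state has $x_i(T)=b_i$ for all
$i\in W$. On $\mathcal R$ we have $A\geq2^m$. Moreover, the nodes outside
$Q$ that vary on the attractor are exactly those of $U_0$, so the network
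and the initial state determine $U$, $b$ and $\pi$.

We keep only maps with $|\pi^{-1}(i)|\leq\ln N$ for all $i$. These form
a fraction $1-o(1)$ of all maps, because a node appears in the Pr\"ufer
code of the forest once for each child, and all letters of the code but
the last are independent and uniform \cite{moon}. Counting as in
(\ref{count}), we obtain
\begin{equation}
\overline A\geq e^{N\Phi(u)-o(N)}\min_{U,\pi}P(\mathcal R),\label{AR}
\end{equation}
where $P$ refers to the planted ensemble.

To bound $P(\mathcal R)$, we group trajectories by the distribution of
their time series, as Samuelsson and Troein did for cycles of fixed
length \cite{st03}. We use the following facts for a fixed finite
alphabet \cite{cover}. There are polynomially many empirical
distributions $\mu$ of letters on $L$ nodes. Each is realized by at most
$e^{LH(\mu)}$ assignments, and by at least this number divided by a
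polynomial in $L$. Here $H$ is the entropy in natural units, and $D$ will
denote the relative entropy.

The \emph{record} of a node $i\in W$ is
$s_i=(b_i,x_i(0),\ldots,x_i(T))$, and that of a node $i\in U$ is
$(x_i(0),\ldots,x_i(T))$. Prescribe all records, with empirical
distributions $\mu$ on $W$ and $\mu'$ on $U$. They occur exactly when
every node, fed with the prescribed records of its inputs, produces its
own. Their probability is therefore
\begin{equation}
P'\prod_{i\in W}\Psi_{\mu,\mu'}(s_i).\label{factor}
\end{equation}
Here $\Psi_{\mu,\mu'}$ is the distribution of the record of a planted $W$
node whose slots receive independent records from $\mu$ and $\mu'$. It is
polynomial in $\mu$ and $\mu'$ and continuous in $u$. The factor $P'$ is
the probability of the records on $U$ when the nodes of $W$ are forced to
follow theirs. The same factorization holds if the parity condition is
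included in $P'$.

Under this forcing, $\mu'$ is concentrated. For all but $o(N)$ nodes
$i\in U$, the nodes $i,\pi(i),\ldots,\pi^T(i)$ are distinct and not
special. The record of such a node depends only on the slots, tables and
initial values of these $T+1$ nodes. Its distribution $\Lambda(\mu)$ is
polynomial in $\mu$ and does not depend on $i$, $\pi$ or $N$. By the
bound on $|\pi^{-1}(i)|$, each such record is independent of all but
$O(\ln^TN)$ of the others. Chebyshev's inequality then gives
$\mu'=\Lambda(\mu)+o(1)$ with probability $1-o(1)$, uniformly in $\pi$
and in the records on $W$. The parity is also even with probability
$1/2-o(1)$.

Next we show that deviations from the background decay. Let $d_t(\mu)$ be
the probability under $\mu$ that $x(t)\neq b$. A node of $W$ can deviate
at time $t+1$ only if one of its $K-k$ slots in $W$ deviates at time $t$.
It then consults an irregular row. The entry there differs from its
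background value with probability $q$ if that value is 1, and with
probability $p$ if it is 0. Hence, for any $\mu'$,
\begin{equation}
\begin{gathered}
d_{t+1}(\Psi_{\mu,\mu'})\leq\rho\,d_t(\mu),\\
\rho=\frac{\alpha_1}{\alpha}\,q\,(K-k_1)
+\frac{\alpha_0}{\alpha}\,p\,(K-k_0),
\end{gathered}\label{contract}
\end{equation}
where $k_\beta>0$ is the mean of $k$ for a planted node with background
value $\beta$. From (\ref{weights}) and $p\leq q$ we have
$\alpha_1/\alpha\leq p$, so that $(\alpha_1q+\alpha_0p)/\alpha\leq2pq$.
It follows that $\rho<r\leq1$, with strict inequality even at the
critical point.

Choose $\sigma$ with $\rho<\sigma<1$, and take $T$ so large that
$1-\sigma^T\geq\rho/\sigma$. Let $\mathcal M$ be the set of distributions
with $d_t\leq\sigma^t$ for $t<T$ and $d_T=0$. It is nonempty, convex and
compact. Send $\mu\in\mathcal M$ to the distribution
$\Psi_{\mu,\Lambda(\mu)}$ conditioned on $x(T)=b$. By (\ref{contract}),
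the condition has probability at least $1-\sigma^T$, and the image has
$d_{t+1}\leq\rho\sigma^t/(1-\sigma^T)\leq\sigma^{t+1}$. We thus have a
continuous map of $\mathcal M$ into itself, and Brouwer's theorem
provides a fixed point $\mu^*$. Since $\mu^*$ is a conditioned version of
$\Psi^*=\Psi_{\mu^*,\Lambda(\mu^*)}$,
\begin{equation*}
D(\mu^*\|\Psi^*)\leq-\ln(1-\sigma^T).
\end{equation*}
Take empirical distributions $\mu\to\mu^*$ with the same support as
$\mu^*$. All their records end in the background. Sum (\ref{factor}) over
the records on $W$ with distribution $\mu$, and over the records on $U$
with $\mu'=\Lambda(\mu)+o(1)$, at even parity. Because $\Psi^*$ is
positive on the support of $\mu^*$, continuity gives
\begin{equation}
P(\mathcal R)\geq e^{-|W|D(\mu^*\|\Psi^*)-o(N)}
\geq(1-\sigma^T)^Ne^{-o(N)}.
\end{equation}
We insert this in (\ref{AR}) and let first $N$ and then $T$ tend to
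infinity. This proves (\ref{length}).

Finally, we derive the upper bounds, for which it suffices to estimate
$\overline\Omega$. We return to the unrestricted ensemble and again fix
$T\geq2$. For a state $x$, let $\mu$ now be the empirical distribution of
the words $(s_0,\ldots,s_T)=(x_i(0),\ldots,x_i(T))$ on the trajectory
starting from $x$. Let $\mu_-$ and $\mu_+$ be its marginals on the first
and on the last $T$ letters. Let $\tau$ be the distribution of the word
produced by a random table whose $K$ slots receive independent words from
$\mu_-$. An assignment of words to the nodes is a trajectory with
probability $\exp(N\sum\mu_+\ln\tau)$. The mean number of states with a
given $\mu$ is therefore at most
\begin{equation}
\exp\left\{N\left[\eta-D(\mu_+\|\tau)\right]\right\},\label{types}
\end{equation}
where $\eta=H(\mu)-H(\mu_+)=H(s_0|s_1,\ldots,s_T)$.

On an attractor, $\eta$ is controlled by the activity of the nodes. Let
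$h(\omega)=-\omega\ln\omega-(1-\omega)\ln(1-\omega)$. For a word of length
$T$, let $\phi$ be the value of $h$ at its fraction of ones, and let
$\phi_\pm$ be the mean of $\phi$ under $\mu_\pm$. Clearly
$|\phi_+-\phi_-|\leq h(1/T)$. Denote by $G_j$ the entropy of the
empirical distribution of words of length $j$, averaged over all starting
points on the attractor, with $G_0=0$. For $0\leq j<T$ we have
$\eta\leq H(s_0|s_1,\ldots,s_j)$, and the right side has the average
$G_{j+1}-G_j$. Averaging also over $j$ shows that the average of $\eta$
is at most $G_T/T$. Specifying a word by its number of ones and their
positions gives $H(\mu_+)\leq\ln(T+1)+T\phi_+$. The average of
$\eta-\phi_+$ over the attractor is thus at most $\epsilon/2$, where
$\epsilon=2\ln(T+1)/T$. Since $\eta-\phi_+>-1$, a fraction of at least
$\epsilon/(2+2\epsilon)$ of the states on every attractor satisfy
$\eta\leq\phi_++\epsilon$. Applying (\ref{types}) to these states, we find
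\begin{equation}
\limsup_{N\to\infty}\frac{\ln\overline\Omega}{N}\leq\epsilon
+\sup_\mu\left[\phi_+-D(\mu_+\|\tau)\right].\label{var}
\end{equation}

The relative entropy measures the cost of sustaining this activity. For
any $\lambda>1$, Jensen's inequality gives
\begin{equation}
D(\mu_+\|\tau)\geq\lambda\phi_+-\ln\langle e^{\lambda\phi}\rangle_\tau.
\label{gibbs}
\end{equation}
To bound the last term, first fix the $K$ input words, and call their
$\phi$ values $\phi_1,\ldots,\phi_K$. Let $\omega_R$ be the fraction of
the $T$ steps in which they select the row $R$, and let $f_R$ be the
entry in that row. The output word has a fraction $\sum_Rf_R\omega_R$ of
ones. As $h$ is subadditive, its $\phi$ value is at most
$\sum_Rf_Rh(\omega_R)$. The average over the table therefore obeys
\begin{equation}
\ln\langle e^{\lambda\phi}\rangle_f\leq
p\sum_R\left(e^{\lambda h(\omega_R)}-1\right).\label{table}
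\end{equation}
For $0\leq h\leq\ln2$, the power series of the exponential gives
\begin{equation*}
e^{\lambda h}-1\leq\lambda h+(2^\lambda-1-\lambda\ln2)(h/\ln2)^2.
\end{equation*}
We combine this with the inequality
$h(\omega)\leq2\ln2\sqrt{\omega(1-\omega)}$ \cite{topsoe} and with
\begin{equation*}
\sum_Rh(\omega_R)\leq H(\omega)+1\leq\sum_{j=1}^K\phi_j+1.
\end{equation*}
The first step here uses $-(1-\omega)\ln(1-\omega)\leq\omega$, and the
second is subadditivity of the entropy. The right side of (\ref{table})
is then at most $pB+p\lambda\sum_j\phi_j$, where
\begin{equation*}
B=\lambda+4(2^\lambda-1-\lambda\ln2).
\end{equation*}
Now average over the independent input words. By convexity,
$e^{p\lambda\phi_j}\leq1+(2^{p\lambda}-1)\phi_j/\ln2$, so that
\begin{equation}
\ln\langle e^{\lambda\phi}\rangle_\tau\leq pB+\kappa\phi_-,\qquad
\kappa=\frac{K(2^{p\lambda}-1)}{\ln2}.\label{mgf}
\end{equation}
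If $\kappa\leq\lambda-1$, Eqs.~(\ref{gibbs}) and (\ref{mgf}) bound the
supremum in (\ref{var}) by $pB+(\lambda-1)h(1/T)$. Letting $T\to\infty$,
we arrive at
\begin{equation}
\overline\Omega\leq e^{pBN+o(N)}\qquad\text{if }\kappa\leq\lambda-1.
\label{upper}
\end{equation}

For $r=1$ and $K\geq11$ we have $p<0.048$ and $Kp<0.526$. With
$\lambda=9/4$ this gives $\kappa<1.04\,Kp\lambda<5/4$ and $B<11.1$, so
that $pB<6/K$. For $K\leq10$ we simply use $\Omega\leq2^N<e^{7N/K}$. This
completes the proof of (\ref{main}). For any fixed $r<2$, we have
$\kappa\to\lambda r/2$ as $K\to\infty$, and $p\leq r/K$. Any
$\lambda>2/(2-r)$ can then be used for all large $K$, and $2^N$ again
covers the finitely many other values. Hence
$\overline\Omega\leq e^{C(r)N/K}$ for large $N$, with $C(r)$ independent
of $K$.

For small $r$ the term $pB$ can be removed. From
$\prod_{R\neq R'}(1-\omega_R)\geq\omega_{R'}$ we get
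\begin{equation*}
\sum_R(1-\omega_R)\ln\frac1{1-\omega_R}
=\sum_{R'}\omega_{R'}\sum_{R\neq R'}\ln\frac1{1-\omega_R}\leq H(\omega),
\end{equation*}
and so $\sum_Rh(\omega_R)\leq2\sum_j\phi_j$. Take $\lambda=2$ and use
$e^{2h}-1\leq3h/\ln2$ in (\ref{table}). Then (\ref{mgf}) holds with $B=0$
and $\kappa=K(e^{6p}-1)/\ln2$. For $r\leq1/6$ and $K\geq2$ we have
$p<0.044$ and $Kp<0.088$, which gives $\kappa<0.9$.
Equation~(\ref{upper}) now yields $\overline\Omega=e^{o(N)}$.

These results confirm the conjecture of Ref.~\cite{dmg} along the whole
critical line of the model, as well as the exponential growth suggested
in Ref.~\cite{fink}. They also show that critical networks are less alike
than has been supposed. The mean length is a stretched exponential for
$K=1$, but it is exponential as soon as two inputs are available. The
growth rate of the mean number vanishes as $1/K$, and for $K\geq37$ it is
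strictly below the $K=1$ value $\ln(2/\sqrt e)$. Nor is exponential
growth a sign of criticality. It is present in the frozen phase for
$r>1/2$, where a divergence of the mean number had been noticed before
\cite{kpst,st05}. It is also present in the unbiased $K=3$ model, with
$r=3/2$, although the annealed approximation predicts a mean number
linear in $N$ in the chaotic phase \cite{bastolla96}.

Several questions remain open. The constants in (\ref{main}) are far
apart, the upper bound is the trivial one for $K\leq10$, and we have not
shown that $N^{-1}\ln\overline\nu$ converges. We have located the onset
of exponential growth only between $r=1/6$ and $r=1/2$. We expect it to
lie at $1/2$, as it does for the number of attractor states when $K=1$
\cite{st05}. The lower bounds rest on rare networks and do not describe a
typical realization. Ensemble means are therefore a poor guide to the
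number of cell types or the duration of a cell cycle, the quantities that
the model was meant to explain.

\end{document}
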